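\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\def\OO{\mathcal{O}}
\def\X{\mathfrak{X}}
\def\M{\mathfrak{M}}
\def\Spec{{\rm Spec}}
\def\inv{{\rm inv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Essential valuation rings and affine schemes in the Zariski-Riemann space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a nonempty subspace of the Zariski-Riemann space of a field $F$. Olberding proved that $Z$ is an affine scheme exactly when it is inverse closed and its members intersect in a Pr\"ufer domain with quotient field $F$. We give a short, self-contained proof, whose main step is the choice of a common denominator for finitely many fractions.
\end{abstract}

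\end{frontmatter}

\section{Introduction}

We fix a field $F$ and an arbitrary subring $D$ of $F$. A {\it valuation ring of $F$} is a subring that contains $t$ or $t^{-1}$ for every nonzero $t \in F$, and we write $\X$ for the set of those containing $D$. For $S \subseteq F$, put $\X_S = \{V \in \X : S \subseteq V\}$. The sets $\X_S$ with $S$ finite form an open basis for a topology, with which $\X$ is the {\it Zariski-Riemann space} of $F/D$. A subspace $Z$ carries the presheaf $\OO_Z$ given on nonempty open sets by $\OO_Z(U) = \bigcap_{V \in U} V$, with inclusions as restriction maps. Its {\it inverse closure} $\inv(Z)$ is the intersection of the quasicompact open subsets of $\X$ that contain $Z$, and $Z$ is {\it inverse closed} when $Z = \inv(Z)$.

Our purpose is to give an elementary proof of Olberding's characterization of the subspaces that are affine schemes \cite[Theorem 6.1]{Olb}, which is Theorem~\ref{main} below; see also the survey \cite{FFLs}. The substance of this theorem is that if $Z$ is inverse closed and $A = \OO_Z(Z)$ is a Pr\"ufer domain with quotient field $F$, then every localization $A_P$ at a prime belongs to $Z$.

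In \cite{Olb} this is deduced from Proposition 5.6, which is proved by extending valuations to $F(T)$ and identifying $\X$ with the spectrum of a Kronecker function ring \cite{DF,HalKoc,HK}. The deduction also requires a classification of the quasicompact open sets and the inverse closed sets over a Pr\"ufer domain \cite[Lemma 5.4]{Olb}, based on the theorem that finite intersections of finitely generated fractional ideals of such a ring are finitely generated. A separate argument, using Hochster's theory of spectral spaces \cite{Hoc}, shows that $\OO_Z$ is a sheaf. The inverse density of $Z$ in $\X_A$ can also be drawn from the work of Finocchiaro, Fontana and Loper on domains with a unique Kronecker function ring \cite[Section 4]{FFL}.

We need none of these results. Instead of classifying subsets of $\X$, we treat one prime at a time: in Section 2 we show, with no Pr\"ufer hypothesis, that any $A_P$ which is a valuation ring of $F$ lies in $\inv(Z)$. In Section 3 we deduce the theorem, and the sheaf property comes with it. Apart from definitions and basic facts on localization, the proof uses only Tychonoff's theorem and the construction of $\Spec(A)$.

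The closest precedents for our main step, Lemma~\ref{essential}, are in Olberding's work. Localizing a finite intersection in order to compare its terms over a valuation ring is the device used in \cite[Lemma 5.4(1)]{Olb} and, for finite $Z$, in the discussion following \cite[Corollary 3.2]{OlbGeo}. A related principle, that flat base change commutes with intersections over quasicompact families, is due to Finocchiaro and Spirito \cite{FS}. What we add is that one such comparison, applied to elements chosen from a finite cover of $Z$, suffices for the whole theorem. The remaining steps are standard, and we include their proofs.

\medskip

{\it Conventions.} From now on $Z$ is a nonempty subspace of $\X$ and
$$A = \OO_Z(Z) = \bigcap_{V \in Z} V.$$
Localizations of $A$ are regarded as subrings of $F$. A domain is {\it Pr\"ufer} if its localizations at prime ideals are valuation rings. Thus $A$ is a Pr\"ufer domain with quotient field $F$ if and only if $A_P \in \X$ for all $P \in \Spec(A)$. The maximal ideal of $V \in \X$ is $\M_V$, and $\X_t$ abbreviates $\X_{\{t\}}$. As in \cite{OlbGeo}, $\OO_Z(\emptyset)$ is the zero ring. That $Z$ is nonempty is tacit in \cite[Theorem 6.1]{Olb}, and is necessary because the empty scheme is affine.

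\section{Inverse closure and essential valuation rings}

We first recall Zariski's compactness theorem \cite{Zar}, with a version of the proof in \cite[Chapter VI, \S 17]{ZS}. It serves only to show that $\X_A$ is inverse closed.

\begin{lemma} \label{compact} {\em (Zariski)} For every $S \subseteq F$, the set $\X_S$ is quasicompact.
\end{lemma}

\begin{proof}
View subsets of $F$ as points of the compact space $\{0,1\}^F$. Being a valuation ring of $F$ that contains $D \cup S$ is a conjunction of conditions, each concerning the membership of finitely many elements of $F$. So $\X_S$ is closed in $\{0,1\}^F$. It is therefore quasicompact in the product topology, and hence in the coarser topology induced by $\X$.
\end{proof}

A valuation ring of $F$ of the form $A_P$ is called {\it essential} for $A$. The next lemma places every such ring in the inverse closure of $Z$.

\begin{lemma} \label{essential}
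If $P \in \Spec(A)$ and $A_P$ is a valuation ring of $F$, then $A_P \in \inv(Z)$.
\end{lemma}

\begin{proof}
Otherwise $A_P$ lies outside some quasicompact open set containing $Z$. Write this set as $\X_{S_1} \cup \cdots \cup \X_{S_n}$, and choose $t_i \in S_i \smallsetminus A_P$ for each $i$. Since $A_P$ is a valuation ring of $F$, there is $t \in \{t_1,\ldots,t_n\}$, namely one of largest value, such that $t/t_i \in A_P$ for all $i$. Take a common denominator $s \in A \smallsetminus P$, so that $st/t_i \in A$ for all $i$. Each $V \in Z$ contains $A$ and at least one $t_i$, and so contains
$$st = (st/t_i)\, t_i.$$
Hence $st \in A$ and $t \in A_P$, contrary to the choice of the $t_i$.
\end{proof}

In the Pr\"ufer case the lemma determines the inverse closure completely (cf.~\cite[Proposition 5.6(5)]{Olb}).

\begin{proposition} \label{closure}
If $A$ is a Pr\"ufer domain with quotient field $F$, then
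$$\inv(Z) = \X_A = \{A_P : P \in \Spec(A)\}.$$
\end{proposition}

\begin{proof}
We check the inclusions
$$\{A_P : P \in \Spec(A)\} \subseteq \inv(Z) \subseteq \X_A \subseteq \{A_P : P \in \Spec(A)\}.$$
The first is Lemma~\ref{essential}. The second holds because $\X_A = \bigcap_{a \in A} \X_a$, where each $\X_a$ is open, contains $Z$, and is quasicompact by Lemma~\ref{compact}. For the third, let $V \in \X_A$ and $P = \M_V \cap A$, so that $A_P \subseteq V$. If $t \in F \smallsetminus A_P$, then $t^{-1}$ is a nonunit of the valuation ring $A_P$. Thus $t^{-1} \in PA_P \subseteq \M_V$, and $t \notin V$. Therefore $V = A_P$.
\end{proof}

\section{Subspaces of $\X$ that are affine schemes}

It remains to translate affineness into an equality of sets. This is a matter of unwinding definitions.

\begin{lemma} \label{translate}
The pair $(Z,\OO_Z)$ is an affine scheme if and only if
$$Z = \{A_P : P \in \Spec(A)\}. \eqno{(\dagger)}$$
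\end{lemma}

\begin{proof}
The stalk of $\OO_Z$ at $V$ is $V$, since sections near $V$ lie in $V$ and each $t \in V$ is a section over the neighborhood $Z \cap \X_t$. If $(Z,\OO_Z)$ is an affine scheme, then it is the spectrum of its ring of global sections $A$. Its stalks, as $A$-algebras, are therefore precisely the $A_P$. An $A$-algebra isomorphism $A_P \rightarrow V$ must send $a/s$ to $a/s$, so $(\dagger)$ holds.

Conversely, assume $(\dagger)$. The map $\phi:\Spec(A) \rightarrow Z$, $P \mapsto A_P$, is a bijection, since $P = PA_P \cap A$. It is continuous: if $t \in A_P$ has denominator $s \notin P$, then $t \in A_Q$ for every prime $Q$ not containing $s$. It is open: for $0 \ne a \in A$, it carries $\{P : a \notin P\}$ onto $Z \cap \X_{1/a}$. Finally, since $A$ is a domain, the structure sheaf of $\Spec(A)$ has inclusions as restriction maps, and assigns to a nonempty open set $U$ the ring
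$$\bigcap_{P \in U} A_P = \OO_Z(\phi(U)).$$
Thus $\phi$ identifies this sheaf with $\OO_Z$. In particular $\OO_Z$ is a sheaf, and $(Z,\OO_Z)$ is an affine scheme.
\end{proof}

\begin{theorem} \label{main} {\em (Olberding \cite[Theorem 6.1]{Olb})}
The following are equivalent for a nonempty subspace $Z$ of $\X$.
\begin{itemize}
\item[{\em (1)}] $(Z,\OO_Z)$ is an affine scheme.
\item[{\em (2)}] $Z$ is inverse closed, and $A = \OO_Z(Z)$ is a Pr\"ufer domain with quotient field $F$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{translate}, (1) is equivalent to $(\dagger)$. If $(\dagger)$ holds, then every $A_P$ is in $\X$, so $A$ is a Pr\"ufer domain with quotient field $F$. For such a ring $A$, Proposition~\ref{closure} shows that $(\dagger)$ is the equality $Z = \inv(Z)$. Hence $(\dagger)$ is equivalent to (2).
\end{proof}

The theorem applies to an arbitrary nonempty subspace through its inverse closure, and we recover \cite[Corollary 6.2]{Olb} as a special case.

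\begin{corollary}
The subspace $\inv(Z)$ is an affine scheme if and only if $A$ is a Pr\"ufer domain with quotient field $F$. In particular, $\X$ is an affine scheme exactly when the integral closure of $D$ in $F$ is such a domain.
\end{corollary}

\begin{proof}
The set $\inv(Z)$ is inverse closed, and Lemma~\ref{compact} gives $Z \subseteq \inv(Z) \subseteq \X_A$. Its ring of global sections is therefore $A$, and Theorem~\ref{main} applies. For the last assertion, take $Z = \X$ and use Krull's theorem that $\bigcap_{V \in \X} V$ is the integral closure of $D$ in $F$ \cite[Theorem 10.4]{Mat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF} D.~Dobbs and M.~Fontana, Kronecker function rings and abstract Riemann surfaces, J. Algebra 99 (1986), 263--274.

\bibitem{FFL} C.~A.~Finocchiaro, M.~Fontana and K.~A.~Loper, The constructible topology on spaces of valuation domains, Trans. Amer. Math. Soc. 365 (2013), 6199--6216; arXiv:1206.3521.

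\bibitem{FFLs} C.~A.~Finocchiaro, M.~Fontana and K.~A.~Loper, Some closure operations in Zariski-Riemann spaces of valuation domains: a survey, arXiv:1309.5045.

\bibitem{FS} C.~A.~Finocchiaro and D.~Spirito, Topology, intersections and flat modules, Proc. Amer. Math. Soc. 144 (2016), 4125--4133.

\bibitem{HalKoc} F.~Halter-Koch, Kronecker function rings and generalized integral closures, Comm. Algebra 31 (2003), 45--59.

\bibitem{HK} O.~Heubo-Kwegna, Kronecker function rings of transcendental field extensions, Comm. Algebra 38 (2010), 2701--2719.

\bibitem{Hoc} M.~Hochster, Prime ideal structure in commutative rings, Trans. Amer. Math. Soc. 142 (1969), 43--60.

\bibitem{Mat} H.~Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{Olb} B.~Olberding, Affine schemes and topological closures in the Zariski-Riemann space of valuation rings, J. Pure Appl. Algebra 219 (2015), 1720--1741; arXiv:1409.5113.

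\bibitem{OlbGeo} B.~Olberding, On the geometry of Pr\"ufer intersections of valuation rings, Pacific J. Math. 273 (2015), 353--368; arXiv:1408.5361.

\bibitem{Zar} O.~Zariski, The compactness of the Riemann manifold of an abstract field of algebraic functions, Bull. Amer. Math. Soc. 50 (1944), 683--691.

\bibitem{ZS} O.~Zariski and P.~Samuel, Commutative Algebra, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
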